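# Null geodesics and the existence of smearing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smearing function writes a local bulk operator as an integral of a local CFT operator over the boundary. Leichenauer and Rosenhaus argued that trapped null geodesics obstruct this in static, spherically symmetric spacetimes. They proposed that in general a smearing function exists exactly when no null geodesic is trapped. We prove both directions of the proposal, for kernels of compact support, in every smooth stationary asymptotically AdS spacetime without a horizon. No spatial symmetry is assumed. With arbitrary time dependence, the only further condition is that the boundary values determine the field. In the stationary case, the boundary time needed is the longest time that a light ray can spend in the bulk. We also show that no point outside a static or Kerr-AdS black hole has such a kernel. Finally, we show that the proposal fails if kernels of unbounded support are allowed.

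## 1 Introduction

A bulk scalar $\Phi$ and its dual CFT operator $O$ are related by the extrapolate dictionary,

$$O(b)=\lim_{z\to0}z^{-\Delta}\,\Phi(z,b),\tag{1.1}$$

where $b=(t,\Omega)$ and the boundary is at $z=0$. At leading order in $1/N$, one hopes to invert this at a bulk point $B$ by means of a smearing function,

$$\Phi(B)=\int db\;K(B|b)\,O(b).\tag{1.2}$$

In global AdS there is such a $K$, and it has compact support [1]. The aim of this paper is to determine which other spacetimes have one.

Leichenauer and Rosenhaus [2] studied the mode sum for $K$ in static, spherically symmetric backgrounds. Using WKB, they found that it diverges everywhere outside a black hole, and at some points whenever a barrier confines null geodesics. Building on [3], they proposed that an arbitrary spacetime has a smearing function if and only if each null geodesic has an endpoint on the boundary. The existence half was left open even with spherical symmetry. Later work carried the obstruction to Lifshitz geometries [4], derived limits on bulk resolution from it [5], and interpreted the divergent AdS-Rindler kernel as a functional on correlators [6]. These analyses rely on separation of variables.

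The proposal resembles the geometric control theorem for the ordinary wave equation [7], but that theorem does not apply. The mass acts as an inverse-square potential at the AdS boundary, and light rays can run along the boundary itself. For potentials of this kind, the field has been bounded by its boundary data on Euclidean balls [8, 9] and on Euclidean domains with a convex foliation [10]; see also [11] for degenerate time-independent operators. In asymptotically AdS spacetimes, Holzegel and Shao and their successors proved uniqueness near the boundary [12, 13]. Uniqueness is not enough for (1.2), since it holds outside black holes as well.

We close this gap in two steps. Because $K$ may be a distribution, we can afford to lose finitely many derivatives of $O$. We can therefore subtract many terms of the near-boundary expansion, which turns the Holzegel–Shao method into a quantitative bound on a thin boundary layer. We then carry this bound inward along null geodesics. The second step takes place in the interior, so grazing rays never have to be analyzed.

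In Sec. 2 we define smearing functions and relate them to Green's functions. In Sec. 3 we bound the field in the boundary layer. In Sec. 4 we prove the criterion (Theorem 1) and find the boundary time required (Theorem 2). In Sec. 5.1 we treat black holes without spherical symmetry (Theorem 3). In Sec. 5.2 we answer the remaining question of [2] about monotone potentials (Theorem 4), and find that the criterion is false without compact support.

## 2 Smearing functions

#### Spacetimes and solutions

Let $M=\mathbb R\times X$, where $X$ is a connected manifold of dimension $d\ge2$ with boundary $S^{d-1}$, and let $M^\circ$ be its interior. The metric is $g=z^{-2}\hat g$, where $z$ is a boundary defining function on $X$. We take $\hat g$ to be smooth and Lorentzian up to the boundary, with spacelike slices of constant $t$. For small $z$,

$$\hat g=dz^2+\gamma,\qquad \gamma=-\left(1+\tfrac12z^2\right)dt^2+\left(1-\tfrac12z^2\right)d\Omega^2+O(z^3).\tag{2.1}$$

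The remainder has components along $b$ only, and may depend on $t$ and $\Omega$. For $d\geq 3$ this is the usual Fefferman–Graham falloff. No gravitational field equation is imposed.

We call $M$ *regular* if $X$ is compact. We call it a *black hole exterior* if $X$ is noncompact and carries a tortoise coordinate. By this we mean a smooth proper function $R\ge0$, constant near $\partial X$, with $|dR/dt|\le1$ on causal curves.

A null geodesic *spans* a time interval if it stays in $M^\circ$ throughout that interval. It is *trapped* if it spans $\mathbb R$.

Let $P=\Box_g-m^2$ and $\Delta=d/2+\nu$, with $\nu=\sqrt{m^2+d^2/4}>0$. A *solution* is a function $\Phi\in z^\Delta C^\infty(M)$ with $P\Phi=0$.

**Definition.** A *smearing function* for $B\in M^\circ$ is a compactly supported distribution $K$ on the boundary such that $\Phi(B)=\langle K,O\rangle$ for every solution.

The pure AdS kernel of [1] is of this kind.

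#### Standard results

We use three known facts.

**(A) Well-posedness** [14]. For $F\in C_c^\infty(M^\circ)$ there are unique retarded and advanced solutions $G_\pm F\in z^\Delta C^\infty(M)$ of $PG_\pm F=F$. Signals travel no faster than light, which reduces noncompact $X$ to the compact case. By the energy bound of [14] and the closed graph theorem, $G_\pm$ are continuous maps into $z^\Delta C^\infty(M)$.

**(B) Propagation of singularities** [15]. Let $u$ solve $\Box_gu+(\text{smooth lower-order terms})=0$ on an open set $\mathcal V\subset M^\circ$. We allow $u$ to have several components, coupled through the lower-order terms. The wavefront set of $u$ is then a union of null bicharacteristics. Suppose moreover that every null geodesic through a compact set $\mathcal C_0$ reaches an open set $\mathcal U$ without leaving $\mathcal V$. Then there are compact sets $\mathcal C_1\subset\mathcal U\cap\mathcal V$ and $\mathcal C_2\subset\mathcal V$ such that all smooth $u$ obey

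$$\|u\|_{H^1(\mathcal C_0)}\le C\left(\|u\|_{H^1(\mathcal C_1)}+\|u\|_{L^2(\mathcal C_2)}\right).\tag{2.2}$$

Finally, the local retarded Green's function with source $B$ is singular along every null bicharacteristic leaving $B$ toward the future.

**(C) Elliptic unique continuation** [16]. Consider a second-order elliptic equation with smooth coefficients and real principal part on a connected manifold. A solution that vanishes on an open set vanishes everywhere.

#### Smearing functions as Green's functions

Smearing functions are often built from Green's functions with spacelike support [1, 17]. We need a converse.

**Lemma 1.** Let $K$ be a smearing function for $B$, with $B$ and $\operatorname{supp}K$ in $t_1\le t\le t_2$. Then there is a distribution $\mathcal G$ on $M^\circ$ with $P\mathcal G=\delta_B$, supported in $[t_1,t_2]\times X_1$ for some compact $X_1\subset X$.

*Proof.* The functional $\ell(\Phi)=\Phi(B)-\langle K,O\rangle$ is continuous on $z^\Delta C^\infty(M)$. It vanishes on solutions, in particular on $G_+F-G_-F$. Define

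$$\langle\mathcal G,F\rangle=\ell(G_+F)=\ell(G_-F).$$

For $F=P\chi$ with $\chi\in C_c^\infty(M^\circ)$ we have $G_+F=\chi$ and $\ell(\chi)=\chi(B)$. Hence $P\mathcal G=\delta_B$.

If $F$ is supported in $t>t_2$, then $G_+F$ vanishes near $B$ and $\operatorname{supp}K$. If it is supported in $t<t_1$, then $G_-F$ does. For noncompact $X$, let $R\le R_0$ at $B$ and on $\partial X$. Then $G_+F$ also vanishes near $B$ and $\operatorname{supp}K$ when $F$ is supported in $\{t>t_1-1,\ R>R_0+t_2-t_1+1\}$. ∎

## 3 The wave equation near the boundary

In this section $M$ is regular and $I=(0,T)$ with $T>\pi$. We show that $O$ on $I\times S^{d-1}$ controls the field in a boundary layer, up to an arbitrarily small fraction of the total energy.

Hats refer to $\hat g$, and $dV$ is the volume form of $g$. The size $|\partial\Phi|$ of a gradient is measured with a Riemannian metric that is smooth up to the boundary. We write

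$$\|\Phi\|_I^2=\int_{I\times X}\left(|\Phi|^2+z^2|\partial\Phi|^2\right)dV,\qquad \|O\|_n=\|O\|_{H^n(I\times S^{d-1})}.$$

#### Energy

Following [18], put $\Phi=z^\Delta\psi$. Then $P\Phi=z^{\Delta+2}L\psi$, where

$$L\psi=z^{-2\nu-1}\hat\nabla\cdot\left(z^{2\nu+1}\hat\nabla\psi\right)+V\psi.\tag{3.1}$$

Near the boundary $V=\Delta z^{-1}\hat\Box z$, which is smooth by (2.1).

We will later differentiate the equation. We therefore allow $\psi$ to have several components, obeying $L\psi=A\psi$, where $A$ is a matrix of first-order operators with coefficients smooth on $M$. Equivalently,

$$(P-\mathcal A)\Phi=0,\qquad \mathcal A=z^{\Delta+2}Az^{-\Delta},\qquad |\mathcal A\Phi|\le C\left(z^2|\partial\Phi|+|\Phi|\right).\tag{3.2}$$

Multiply $L\psi=A\psi$ by $z^{2\nu+1}\hat\nabla t\cdot\hat\nabla\psi$ and integrate. The vector $\hat\nabla t$ annihilates $z$ near the boundary, and the boundary flux vanishes. By Gronwall's inequality, the values of $\int_X z^{2\nu+1}(|\partial\psi|^2+|\psi|^2)$ at any two times in a bounded range are comparable.

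For $\psi$ cut off to small $z$, Hardy's inequality gives $\nu^2\int z^{2\nu-1}|\psi|^2dz\le\int z^{2\nu+1}|\partial_z\psi|^2dz$. The time integral of the energy above is therefore equivalent to $\|\Phi\|_I^2$. For any two bounded intervals of positive length we obtain

$$\|\Phi\|_{I_1}\le C\|\Phi\|_{I_2}.\tag{3.3}$$

#### Geometry of the boundary layer

We use the foliation of Holzegel and Shao [12]. Set

$$a=\pi/T<1,\qquad \eta=\sin at,\qquad x=z/\eta,\qquad s=-\log x,$$

and let $D=\{t\in I,\ 0<x<x_0\}$, with $x_0<1$ small.

Call a function *tame* if it is a smooth function of $(x,z,b)$ on the closed range of these variables. We write $O(x)$ for $x$ times a tame function. Since $z\partial_zx=x$ and $z\partial_tx=-x^2\eta'$, the operators $z\partial_z$, $z\partial_b$ and $\Box_g$ preserve both classes.

Changing connection from $\hat g$ to $g$, and using $\hat g^{zz}=1$ and $\hat g^{zt}=0$, gives

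$$e^{-s}\nabla^2e^{s}=g+\eta^{-1}\hat\nabla^2\eta-z^{-1}\hat\nabla^2z,$$

where $\nabla^2$ is the Hessian. By (2.1),

$$\hat\nabla^2z=\tfrac12\partial_z\gamma=-\tfrac12z\,(dt^2+d\Omega^2)+O(z^2),\qquad \hat\nabla^2\eta=-a^2\eta\,dt^2+O(z).$$

With $\alpha=1+a^2z^2/2$, it follows that

$$\nabla^2s=\alpha g-ds\otimes ds+\Pi,\qquad \Pi=\frac{1-a^2}{2}(dt^2+d\Omega^2)-\frac{a^2}{2}dz^2+O(x).\tag{3.4}$$

The tangential part of $\Pi$ is positive because $T>\pi$.

Let $Y=\nabla s=-z\partial_z+O(x)\,z\partial_b$. Then $\sigma\equiv Ys=1+O(x)$, and $\Box_gs$ is tame. For small $x_0$ and any $w$,

$$\Pi(\nabla w,\nabla w)\ge z^4\left(c|\partial_bw|^2-C|\partial_zw|^2\right).$$

Substituting $z\partial_zw=-Yw+O(x)\,z\partial_bw$ and shrinking $x_0$ again, we get

$$\Pi(\nabla w,\nabla w)+C(Yw)^2\ge c\,z^4|\partial w|^2.\tag{3.5}$$

#### A weighted estimate

The next lemma is a version of the Carleman estimate of [12]. We derive it in the form we need.

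**Lemma 2.** Let $\varphi=\kappa s-2\lambda e^{-s/2}$. Suppose that $\Psi$ is smooth on $D$, that it vanishes near $x=x_0$, and that it and its first two $z\partial$ derivatives are $O(z^{\Delta+\kappa})$. There are constants $x_0,\kappa_0,C$, independent of $\Psi$, such that for all $\kappa\ge\kappa_0$ and $\lambda\ge0$,

$$\int_De^{2\varphi}\left(|\Psi|^2+z^4|\partial\Psi|^2\right)dV\le\frac C\kappa\int_De^{2\varphi}|P\Psi|^2\,dV.\tag{3.6}$$

*Proof.* It suffices to treat one real component. Put $\tau=d\varphi/ds=\kappa+\lambda e^{-s/2}$, so that $|\tau'|,|\tau''|\le\tau/2$. For $w=e^\varphi\Psi$,

$$e^\varphi P\Psi=\Box_gw-2\tau Yw+Qw,\qquad Q=(\tau^2-\tau')\sigma-\tau\Box_gs-m^2.$$

Let $q=\frac12\Box_gs-\alpha$. By (3.4), the current $(Yw+qw)\nabla w-\frac12g(\nabla w,\nabla w)Y$ has divergence

$$(Yw+qw)\Box_gw-(Yw)^2+\Pi(\nabla w,\nabla w)+w\nabla q\cdot\nabla w.$$

We integrate over $D\cap\{z\ge\delta\}$. Since $e^\varphi\le z^{-\kappa}$, both $w$ and $z\partial w$ are $O(z^\Delta)$. All fluxes through $z=\delta$ are thus $O(\delta^{2\nu})$, and they disappear as $\delta\to0$. After integrating $Qw\,Yw$ and $w\nabla q\cdot\nabla w$ by parts, we find

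$$-\int e^\varphi P\Psi\,(Yw+qw)=\int\Big[\Pi(\nabla w,\nabla w)+(2\tau-1)(Yw)^2+2\tau q\,wYw+\left(\alpha Q+\tfrac12YQ-\tfrac12\Box_gq\right)w^2\Big].$$

The coefficient of $w^2$ is at least $\tau^2+\tau\tau'-Cx\tau^2-C\tau$. This exceeds $\tau^2/3$ for small $x_0$ and large $\kappa_0$. The cross term is bounded in size by $\frac12\tau(Yw)^2+C\tau w^2$. By (3.5), the right side is then at least a constant times

$$\mathcal J=\int\left(z^4|\partial w|^2+\tau(Yw)^2+\tau^2w^2\right).$$

By Cauchy–Schwarz, the left side is at most $C\mathcal J^{1/2}\left(\int\tau^{-1}e^{2\varphi}|P\Psi|^2\right)^{1/2}$. Finally, $z\partial s$ is bounded, so $\mathcal J$ controls the left side of (3.6). ∎

By (3.2), we may replace $P$ by $P-\mathcal A$ in (3.6) once $\kappa$ is large enough. We fix an integer $\kappa\geq1$ for which this holds.

#### The field in the layer

**Lemma 3.** Let $\mathcal U=\{t\in I,\ z<x_0\eta/8\}$ and $n=\kappa+1$. For all solutions of (3.2) and all $0<\epsilon\le1$,

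$$\int_{\mathcal U}\eta^2\left(|\Phi|^2+z^2|\partial\Phi|^2\right)dV\le C\left(\epsilon^{-1}\|O\|_n^2+\epsilon\|\Phi\|_I^2\right).\tag{3.7}$$

*Proof.* Insert the Taylor series $\psi\sim\sum z^j\psi_j$ into $L\psi=A\psi$. This expresses $j(j+2\nu)\psi_j$ through earlier coefficients. Hence $\psi_j=D_jO$, where $D_j$ is a differential operator of order at most $j$ on the boundary. Define

$$\Theta=z^\Delta\sum_{j<\kappa}z^jD_jO,\qquad\Psi=\Phi-\Theta\in z^{\Delta+\kappa}C^\infty.$$

By the construction of the $D_j$, the first $\kappa$ Taylor coefficients of $z^{-\Delta}(P-\mathcal A)\Theta$ vanish for every $O$. Therefore

$$|(P-\mathcal A)\Psi|\le Cz^{\Delta+\kappa}\sum_{|\beta|\le n}|\partial_b^\beta O|.$$

Because $\int_0 z^{2\Delta-d-1}dz$ converges, we also have $\int_D(|\Theta|^2+z^2|\partial\Theta|^2)\,dV\le C\|O\|_n^2$.

Apply (3.6) to $\chi(x)\Psi$, where $\chi=1$ for $x\le x_0/2$ and $\chi=0$ near $x_0$. The commutator $[P-\mathcal A,\chi]\Psi$ is supported in $x\ge x_0/2$ and is bounded by $C(|\Psi|+z|\partial\Psi|)$.

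The weight is $e^{2\varphi}=x^{-2\kappa}e^{-4\lambda\sqrt x}$. Choose $\lambda$ so that $e^{-4\lambda\sqrt{x_0/8}}=\epsilon$. The weight is then at least $\epsilon x^{-2}$ on $\mathcal U$, at most $C\epsilon^2$ for $x\ge x_0/2$, and at most $z^{-2\kappa}$ everywhere. Thus

$$\epsilon\int_{\mathcal U}x^{-2}\left(|\Psi|^2+z^4|\partial\Psi|^2\right)dV\le C\|O\|_n^2+C\epsilon^2\|\Phi\|_I^2.$$

Now use $x^{-2}z^2=\eta^2\le x^{-2}$ and add back $\Theta$. ∎

## 4 Smearing functions and trapped null geodesics

In this section we prove the main results.

**Theorem 1.** In a regular spacetime, every bulk point has a smearing function if and only if

1. no null geodesic is trapped, and
2. no nonzero solution has $O\equiv0$.

If $\partial_t$ is a Killing vector, the first condition implies the second.

**Theorem 2.** Suppose that $M$ is regular, $\partial_t$ is Killing, and no null geodesic is trapped. Let $T_*$ be the supremum of the time that a null geodesic spends in the bulk. Then $\pi\le T_*<\infty$. A boundary band of duration $T>T_*$ supports a smearing function for every bulk point. A band of duration $T<T_*$ fails to do so for some bulk point.

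In pure AdS, $T_*=\pi$, which is the duration of the kernel of [1] for the central point.

### 4.1 Trapped geodesics obstruct a smearing function

**Lemma 4.** Let $B$ lie in $t_1\le t\le t_2$, on a null geodesic that spans $[t_1,t_2]$. Then $B$ has no smearing function supported in $[t_1,t_2]\times S^{d-1}$.

*Proof.* Suppose it has one, and take $\mathcal G$ from Lemma 1. Lift the geodesic to a bicharacteristic $\Gamma$. It continues in the interior slightly beyond $t_1$ and $t_2$, where $\mathcal G=0$. By (B), the wavefront set of $\mathcal G$ misses $\Gamma$ both before and after $B$.

Near $B$, let $\mathcal G_0$ be the retarded Green's function. Then $\mathcal G-\mathcal G_0$ solves the homogeneous equation. Its wavefront set misses $\Gamma$ before $B$, and hence after $B$ as well. So $\mathcal G_0$ is not singular along $\Gamma$ after $B$, which contradicts (B). ∎

Thus no point on a trapped null geodesic has a smearing function. The second condition of Theorem 1 is plainly necessary, so this proves the "only if" direction.

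### 4.2 Constructing a smearing function

In this subsection $M$ is regular, $I$ is a bounded open interval longer than $\pi$, and no null geodesic spans $I$. Every null geodesic in the slab $I\times X$ then ends on the boundary during $I$, and so passes through $\mathcal U$.

#### From the layer to the bulk

Choose a compact interval $I_0\subset I$. The set $\mathcal C_0=(I_0\times X)\setminus\mathcal U$ is compact in $M^\circ$. Apply (2.2) to it, with $\mathcal V$ the interior of the slab. Since $\eta$ is bounded below on $I_0$ and on $\mathcal C_1$, (3.3) and (3.7) give

$$\|\Phi\|_I^2\le C\|\Phi\|_{I_0}^2\le C'\left(\epsilon^{-1}\|O\|_n^2+\epsilon\|\Phi\|_I^2+\|\Phi\|^2_{L^2(\mathcal C_2)}\right).$$

Taking $\epsilon$ small, we find that all solutions of (3.2) obey

$$\|\Phi\|_I\le C\left(\|O\|_n+\|\Phi\|_{L^2(\mathcal C_2)}\right).\tag{4.1}$$

#### Invisible solutions

We remove the last term by the compactness–uniqueness method of [7]. Let $\mathcal N(I)$ be the space of solutions of $P\Phi=0$ with $O=0$ during $I$.

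**Lemma 5.** The space $\mathcal N(I)$ is finite-dimensional, and it is zero if $\partial_t$ is Killing during $I$. Whenever it is zero, all solutions of $P\Phi=0$ obey

$$\|\Phi\|_I\le C\|O\|_n.\tag{4.2}$$

*Proof.* By (4.1) and Rellich's theorem, any sequence of solutions with $\|\Phi_j\|_I=1$ and $\|O_j\|_n\to0$ has a subsequence that is Cauchy in $\|\cdot\|_I$. In particular the unit sphere of $\mathcal N(I)$ is precompact, so $\mathcal N(I)$ has finite dimension.

If (4.2) fails, such a sequence exists. It has a nonzero limit $\Phi$ with $P\Phi=0$ on the slab. By (3.7), $\Phi$ vanishes on $\mathcal U$. Every null geodesic meets $\mathcal U$, so $\Phi$ is smooth by (B).

Let $\theta(t)$ rise from $0$ to $1$ within a compact part of $I$. Then $F=P(\theta\Phi)$ lies in $C_c^\infty(M^\circ)$. By the energy estimate, $G_+F=\theta\Phi$ and $G_-F=(\theta-1)\Phi$ on the slab. So $G_+F-G_-F$ extends $\Phi$ to a nonzero element of $\mathcal N(I)$. This proves the last claim.

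Now let $\partial_t$ be Killing during $I$. It must be timelike throughout the slab. Otherwise some null vector would be orthogonal to it, and the geodesic with that tangent would have zero conserved energy. Such a geodesic cannot approach the boundary, where $\partial_t$ is timelike.

Elements of $\mathcal N(I)$ vanish on $\mathcal U$. Their time derivatives do too, and so extend from the slab as above. Hence $\partial_t$ acts on the finite-dimensional space $\mathcal N(I)$. If this space is nonzero, there is a complex eigenvector, which has the form $e^{\zeta t}\phi$ on the slab with $\phi$ a function on $X$. Because $\partial_t$ is timelike, $\phi$ obeys an elliptic equation. It vanishes near $\partial X$, so $\phi=0$ by (C), a contradiction. ∎

#### The field at a point

**Lemma 6.** If $\mathcal N(I)=0$, every $B\in M^\circ$ has a smearing function supported in $\bar I\times S^{d-1}$.

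*Proof.* Take a small $\delta<z(B)$. Choose finitely many smooth vector fields $Z_i$ with the following properties:

- For $z\le\delta/2$, each is $\partial_t$, a rotation, or zero.
- For $z\le\delta$, they span at least the directions tangent to the level sets of $z$.
- For $z\ge\delta$, they span all directions.

Then

$$[L,Z_i]=f_iL+\sum_jA_{ij}Z_j+A_i,$$

with $f_i$ smooth functions and $A_{ij},A_i$ smooth first-order operators. To see this for $z\le\delta/2$, note that $Z_i$ commutes there with $\partial_z^2+(2\nu+1)z^{-1}\partial_z$. For $\delta/2\le z\le\delta$, use $L$ to eliminate $\partial_z^2$. For $z\geq\delta$, use the spanning property. A partition of unity joins the three regions.

By induction, the collection $\Phi^{(k)}$ of all $z^\Delta Z_{i_1}\cdots Z_{i_j}\psi$ with $j\le k$ solves a system of the form (3.2). Its boundary values are derivatives of $O$. Moreover $\|\Phi^{(k)}\|_{L^2(\mathcal C_2)}\le C\|\Phi^{(k-1)}\|_I$. Starting from (4.2) and applying (4.1) repeatedly gives $\|\Phi^{(k)}\|_I\le C\|O\|_{n_k}$ for some $n_k$.

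By (3.3), the same bound holds on a slab containing $B$. For $k>(d+1)/2$, Sobolev embedding near $B$ yields

$$|\Phi(B)|\le C\|O\|_{n_k}.$$

By the Hahn–Banach theorem, the map $O\mapsto\Phi(B)$ extends to a bounded functional on $H^{n_k}(I\times S^{d-1})$. This functional is a distribution supported in $\bar I\times S^{d-1}$. ∎

### 4.3 The boundary time required

It remains to find a suitable interval $I$. Along an affinely parametrized geodesic of $\hat g$, (2.1) gives

$$\ddot z=\tfrac12\partial_z\gamma(\dot b,\dot b)=-\tfrac12z\left(\dot t^2+|\dot\Omega|^2\right)+O(z^2),$$

as in the analysis of [13]. A geodesic tangent to the boundary therefore stays in it. If null geodesics converge to a boundary null geodesic with $\dot t=1$, then on bounded intervals they obey

$$\ddot z=-(1+o(1))\,z.\tag{4.3}$$

*Proof of Theorem 1.* Suppose that no null geodesic is trapped, but that for each $j$ some null geodesic spans $(-j,j)$. The space of null directions over the slice $t=0$ is compact. A subsequence therefore converges to a null geodesic that remains in $M$ for all $t$.

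This limit is not trapped, so it touches the boundary. It does so tangentially, since $z\ge0$, and hence it lies in the boundary. But then (4.3) and Sturm comparison force the nearby geodesics to reach $z=0$ within a time $2\pi$. This is a contradiction.

So no null geodesic spans $I=(-j,j)$ once $j$ is large. By Lemma 5, the spaces $\mathcal N(I)$ are finite-dimensional, and they decrease with $j$. If the second condition holds, their intersection is zero, so $\mathcal N(I)=0$ for some $j$. Lemma 6 then supplies the smearing functions. If $\partial_t$ is Killing, Lemma 5 gives $\mathcal N(I)=0$ directly. ∎

*Proof of Theorem 2.* The argument just given, together with time translation, shows that $T_*<\infty$. By (4.3), rays that leave the boundary almost tangentially return after a time $\pi+o(1)$, so $T_*\ge\pi$.

An interval of length $T>T_*$ is therefore longer than $\pi$, and no null geodesic spans it. Lemmas 5 and 6 apply. A closed interval of length $T<T_*$ is spanned by a time translate of some null geodesic, and Lemma 4 applies. ∎

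## 5 Black holes and kernels of unbounded support

In this section we consider two situations outside Theorem 1. In Sec. 5.1 we show that a horizon removes the smearing function at every point, including points that lie on no trapped geodesic. In Sec. 5.2 we allow the kernel to extend over all time.

### 5.1 Black holes

**Theorem 3.** Let $M$ be a black hole exterior in which $\partial_t$ is Killing. Let a torus of dimension $k$, with $0\le k\le d-2$, act on $X$ by isometries of $g$. Suppose that at each interior point some combination of $\partial_t$ and the torus generators is timelike. Then no bulk point has a smearing function.

The case $k=0$ covers static black holes with no spatial symmetry. Taking the torus to be the rotational isometries covers Kerr-AdS for $d\ge3$, including its ergoregion.

*Proof.* Suppose that $B$ has a smearing function. Integrate the translates of $\mathcal G$ from Lemma 1 over time and over the torus. The integral $\bar{\mathcal G}$ exists because $\mathcal G$ has bounded support in time. It vanishes for large $R$. Its source $P\bar{\mathcal G}$ is a smooth positive density on the orbit $\Sigma$ of $B$, which has codimension at least two.

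Let $\xi_0=\partial_t$, and let $\xi_1,\dots,\xi_k$ generate the torus. As in [19], replace $P$ by

$$\tilde P=P+c\sum_i\xi_i^2.$$

The two operators agree on $\bar{\mathcal G}$. A nonzero covector that annihilates all the $\xi_i$ is spacelike, so $\tilde P$ is elliptic if the smooth function $c$ is large enough.

The set $M^\circ\setminus\Sigma$ is connected, so (C) shows that $\bar{\mathcal G}$ is supported on $\Sigma$. Locally it is then a finite sum of transverse derivatives of a delta function, with distributions on $\Sigma$ as coefficients. An elliptic second-order operator raises the top transverse order by exactly two. But $\tilde P\bar{\mathcal G}$ is nonzero and has transverse order zero, a contradiction. ∎

### 5.2 Static spherically symmetric spacetimes

Consider a regular spacetime, smooth at $r=0$, with metric

$$-f\,dt^2+\frac{dr^2}{h}+r^2d\Omega^2.$$

Null geodesics move in a potential proportional to $W=f/r^2$. If $dW/dr<0$ everywhere, none is trapped, and Theorem 2 applies with

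$$T_*=\sup_{0<\beta<1}\,2\int_{r_\beta}^\infty\frac{dr}{\sqrt{fh\,(1-\beta^2W)}},\qquad W(r_\beta)=\beta^{-2}.$$

If $dW/dr>0$ somewhere, one meets the exponential divergence of [2]. That paper asked whether $dW/dr\le0$ is enough for a kernel to exist. It is, provided the kernel may have tails in time.

**Theorem 4.** Suppose that $dW/dr\le0$ everywhere, and that every normal mode has $\omega^2>0$, as holds for $m^2\ge0$. Then each $B$ with $r>0$ has a kernel $K$ that satisfies (1.2) for all normal modes. It decays rapidly in time, in the sense that for every $j$, $(1+t^2)^jK$ belongs to some $H^{-n}(\mathbb R\times S^{d-1})$.

*Proof.* Let $y=\int_r^\infty dr/\sqrt{fh}$, which ranges over $(0,y_0)$. Put $\mu=l(l+d-2)$ and $\varrho=y(y_0-y)$. A mode $e^{-i\omega t}Y_{lm}\,r^{-(d-1)/2}u(y)$ obeys $Hu=\omega^2u$, where

$$H=-\partial_y^2+\mu W+U,\qquad U=m^2f+r^{-(d-1)/2}\,\partial_y^2\,r^{(d-1)/2}.$$

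Near the boundary $U=(\nu^2-\frac14)y^{-2}+O(1)$. Near the center $W$ is comparable to $(y_0-y)^{-2}$. Hence, for some fixed $c\geq1$,

$$|U|\le c\,(W+y^{-2})\le C\varrho^{-2}.$$

We normalize modes by $u\sim y^{\nu+1/2}$, so that $O=e^{-i\omega t}Y_{lm}$.

Let $\Lambda=1+|\omega|+l$ and $\|v\|_*=\sup y^{-\nu-1/2}|v|$. First take $\mu\ge c+1$. Suppose that $(H-\omega^2)v=F$, that $\psi=y^{-\nu-1/2}v$ is smooth at $y=0$, and that $v\to0$ at the center. We claim that, with $C$ and $n$ independent of $\omega$ and $l$,

$$\|v\|_*\le C\Lambda^{n}\left(|\psi(0)|+\|F\|_*\right).\tag{5.1}$$

We prove this in three regions.

*Near the boundary.* For $y\le y_1=\delta/\Lambda$,

$$(y^{2\nu+1}\psi')'=y^{2\nu+1}\left(O(\Lambda^2)\,\psi-y^{-\nu-1/2}F\right).$$

For a small fixed $\delta$, two integrations give

$$|\psi-\psi(0)|+y_1|\psi'|\le\tfrac12|\psi(0)|+\|F\|_*.\tag{5.2}$$

*The allowed region.* Define $p=\omega^2+1+cy^{-2}-(\mu-c)W$. Because $W$ is nondecreasing in $y$, the function $p$ decreases from $+\infty$ to $-\infty$. Its zero $y_2$ satisfies $y_2>y_1$ for small $\delta$, and $y_0-y_2\ge1/(C\Lambda)$. The equation reads

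$$v''+pv=qv-F,\qquad q=U+cW+cy^{-2}+1,\qquad 1\le q\le C\varrho^{-2}.$$

On $[y_1,y_2]$ we have $p\ge0$ and $p'\le0$. So $E=v'^2+(p+\varrho^{-2})v^2$ obeys $E'\le CE/\varrho+F^2$. Since $\int_{y_1}^{y_2}dy/\varrho\le C(1+\log\Lambda)$, Gronwall's inequality loses only a power of $\Lambda$.

*The forbidden region.* For $y\ge y_2$ we have $v''=(q-p)v-F$ with $q-p\ge1$. The maximum principle gives $|v|\le\max(|v(y_2)|,\sup|F|)$. This completes the proof of (5.1).

With $F=0$, (5.1) shows that the modes grow at most polynomially in $\Lambda$. Next take modes $u,\tilde u$ with the same $l$ and with $0<\omega<\tilde\omega\le\omega+1$. Their difference has $\psi(0)=0$ and $F=(\omega^2-\tilde\omega^2)\tilde u$. By (5.2), orthogonality and (5.1),

$$C^{-1}\Lambda^{-\nu-1}\le\|u\|_{L^2}\le\|u-\tilde u\|_{L^2}\le C\Lambda^{2n+1}(\tilde\omega-\omega).$$

So the gaps between frequencies are bounded below by an inverse power of $\Lambda$. The lowest frequency increases with $l$, so the gap between $\pm\omega$ is also bounded below.

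We can therefore place disjoint bump functions, with widths an inverse power of $\Lambda$, at the positive and negative normal frequencies. This gives smooth functions $\hat K_l(\omega)$ that equal $r_B^{-(d-1)/2}u(y_B)$ at those frequencies. Each derivative of $\hat K_l$ is polynomially bounded in $\Lambda$.

For the finitely many $l$ with $\mu<c+1$, set $\hat K_l(\omega)=r_B^{-(d-1)/2}u(y_B)$ for all real $\omega$, where $u\sim y^{\nu+1/2}$ and no condition is imposed at the center. The first two steps, with $p=\omega^2$ and with $y_B$ in place of $y_2$, bound $u$ polynomially. They also bound its $\omega$ derivatives, which solve the inhomogeneous equation with $\psi(0)=0$.

Finally, define

$$K=\sum_{l,m}\int\frac{d\omega}{2\pi}\,\hat K_l(\omega)\,e^{i\omega(t-t_B)}\,Y_{lm}(\Omega_B)Y^*_{lm}(\Omega).$$

The bounds on the derivatives of $\hat K_l$ give the stated decay by Plancherel's theorem. Pairing $K$ with the boundary value of a normal mode returns the value of that mode at $B$. ∎

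#### A trapped geodesic compatible with a kernel

Take $h=1+r^2$. Deform the pure AdS potential $W=1+r^{-2}$ on a bounded interval, so that it remains nonincreasing but has a critical point $r_0$. There is then a circular null geodesic at $r_0$, which never reaches the boundary.

By Lemma 4, points on it have no compactly supported kernel. By Theorem 4, they do have a kernel with rapidly decaying tails. The proposal of [2] is therefore false if such tails are admitted.

## 6 Conclusions

In regular stationary spacetimes, the bulk field can be written as a local boundary operator smeared over a finite time exactly when every light ray reaches the boundary. The time needed is set by the slowest ray. This differs from the causal depth of [20], which asks only that the causal wedge of a band contain a Cauchy slice. As a star is deformed toward having a light ring, the causal depth stays finite while $T_*$ diverges.

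Lemmas 5 and 6 require stationarity only during $I$. If a star is stationary and free of trapping for long enough, then every point of its later smooth evolution has a smearing function supported in that early band, even if trapping develops afterwards.

Several questions remain open. We do not know whether the second condition of Theorem 1 can fail for a time-dependent metric without trapping. The counterexample of [21] for time-dependent potentials suggests that it might. We have not treated $T=T_*$, optimized the order of the distribution $K$, or included $\Delta\le d/2$ or $1/N$ corrections. Theorem 3 excludes only compactly supported kernels. For black holes, kernels with tails have been addressed by the mode argument of [2] in spherical symmetry, and we have not extended that argument.
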